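\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathbb K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hyp}{\ensuremath{\mathbf{(S)}_{\kappa,R,\lambda}}}

\begin{document}

\title{A short proof of the fast rates for estimating the stationary density of fractional SDEs with semi-contractive drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amorino, Nualart, Panloup and Sieber bounded the pointwise risk of the kernel estimator of the stationary density of an SDE with additive fractional noise, when the drift is Lipschitz and contracts only outside a ball. We give a short, self-contained proof of their rates, under the same assumptions. It rests on two elementary facts. The solution is an expanding function of the last Brownian increment, and its derivative with respect to the remote past of the noise can be moved to the last unit of time by a cutoff. With the Clark--Ocone formula, these facts bound the covariance of any bounded integrable observable, and the rates follow by integration in time. We need no total variation coupling, no control of the infinite past and no Gaussian density bounds. The argument also removes the $\varepsilon$-losses from the known rates and, with smaller bandwidths, gives faster ones.

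\medskip\noindent
MSC class: primary 60G22, 60H10; secondary 60H07, 62M09.
\end{abstract}

\section{Introduction}

Equations driven by fractional Brownian motion (fBm) are a basic model for random systems with memory. Their solutions are not Markovian, so the usual semigroup tools for bounding the variance of a time average do not apply directly. We consider the equation in $\R^d$
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma\,dB_t ,
\end{equation}
where $\sigma$ is an invertible matrix and $B$ is a $d$-dimensional fBm with Hurst parameter $H\in(0,1)\setminus\{\frac12\}$. The problem is to estimate the marginal density $\pi$ of the stationary solution from one trajectory on $[0,T]$.

The classical approach to kernel estimation in continuous time is to bound a covariance, separately at short and long lags, and to integrate it. See Castellana and Leadbetter \cite{CL}, and Dalalyan and Rei\ss{} \cite{DR}, who obtain the squared rate $T^{-2\beta/(2\beta+d-2)}$ for reversible diffusions in dimension $d\ge3$ with a $\beta$-H\"older density. For \eqref{eq:sde} with a globally contractive drift, Bertin, Klutchnikoff, Panloup and Varvenne \cite{BKPV} and Marie \cite{Marie} rely instead on concentration inequalities for Lipschitz functionals, in the spirit of \cite{Var}.

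The work closest to ours is that of Amorino, Nualart, Panloup and Sieber \cite{ANPS}. For a drift that contracts outside a ball and is weakly repulsive inside it, their main theorem gives the squared rate $T^{-\bar\beta/(\bar\beta+d)}$ if $H<\frac12$ and $T^{-2(1-H)\bar\beta/(\bar\beta+d)+\varepsilon}$ if $H>\frac12$, where $\bar\beta$ is the mean smoothness of $\pi$. A second theorem refines the case $H<\frac12$. Their proof starts from a control lemma of Li and Sieber \cite{LS} and derives $L^2$ bounds between solutions with different pasts, measured in a weighted norm. It upgrades these to total variation by a coalescent coupling, Girsanov's theorem and Pinsker's inequality, and inserts the result in a martingale decomposition. The refinement also needs the Gaussian density bounds of Li, Panloup and Sieber \cite{LPS}. We know of no other proof of these theorems. The recent work \cite{PP} on occupation measures is likewise based on conditional convergence to equilibrium.

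\subsection{Our contribution}

We prove both theorems of \cite{ANPS} by the classical covariance approach. The covariance bound comes from two observations.

First, freeze all the noise except the normalized Brownian increment $\xi\in\R^d$ over a short interval $[t-\delta,t]$. The triangle inequality shows that the map $\xi\mapsto X_t$ multiplies distances by at least $c_0\delta^H$, whatever the past. Hence $X_t$ has a bounded conditional density, and lies outside a given ball with conditional probability bounded below. This one remark replaces the inputs from both \cite{LS} and \cite{LPS}.

Second, the derivative $Y$ of $X$ with respect to the noise at a remote time solves a linear ODE. If $\chi$ goes from $0$ to $1$ on $[t-1,t]$, then $\chi Y$ is the response of $X$ to an explicit adapted perturbation of the noise on $[t-1,t]$. An integration by parts then removes the derivative from the observable. This replaces the coupling, and it is the same computation for all $H$.

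Since all our bounds are uniform in the past, the past never has to be estimated. Beyond It\^o calculus, we use only the basic properties of the Malliavin derivative and the Clark--Ocone formula. The resulting variance bound is stronger than both bounds of \cite{ANPS}, so the refinement needs no separate argument.

Several ideas are borrowed. The scheme of contracting on average and then regularizing near the terminal time is that of \cite{PR,LS,ANPS}, and Lemma~\ref{lem:contraction} is a version of the contraction estimate of \cite{LS}. Conditioning on all but finitely many Gaussian coordinates is the classical stratification method \cite{DLS}. The cutoff is the device behind the Bismut--Elworthy--Li formula \cite{Bis,EL}. Fractional versions of that formula appear in \cite{Fan}, with $\nabla b$ H\"older continuous when $H>\frac12$; our constants involve only the Lipschitz norm of $b$. The Clark--Ocone formula is the continuous analogue of the martingale decomposition of \cite{Var,BKPV,ANPS}. Gaudlitz \cite{Gau} combined it with density bounds to control kernel averages of a Markovian SPDE.

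Section~\ref{s:main} states the results. Section~\ref{s:prelim} develops the first observation and Section~\ref{s:mart} the second. Section~\ref{s:proofs} deduces the rates, and the Appendix proves three routine facts.

\medskip
\noindent\textbf{Notations.} We write $|\cdot|$ for the Euclidean and operator norms, and $\|\cdot\|_p$ for the norm of $L^p(\R^d,dx)$. The constant implied by $\lesssim$ depends only on $d,H,\sigma$, on the parameters $\kappa,R,L_b$ below and, in statements about estimators, on $K,\beta,L$. For $\alpha>0$, let $k_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ if $t>0$ and $k_\alpha(t)=0$ otherwise, so that $k_\alpha*k_{\alpha'}=k_{\alpha+\alpha'}$. We set
\[
k=k_{H+1/2},\qquad \eta=1\wedge(2-2H),\qquad \gamma=(\tfrac32-H)\wedge(2-2H).
\]
Thus $\gamma>1=\eta$ if $H<\frac12$, and $\gamma=\eta<1$ if $H>\frac12$.

\section{Model assumptions and main results}\label{s:main}

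The assumption on the drift is that of \cite{ANPS}. Let $\kappa>0$ and $R,\lambda\ge0$.

\medskip
\noindent\hyp: The function $b$ is Lipschitz with constant $L_b$, and
\[
\langle b(x)-b(y),x-y\rangle\le
\begin{cases}-\kappa|x-y|^2&\text{if }|x|,|y|\ge R,\\ \lambda|x-y|^2&\text{otherwise.}\end{cases}
\]

After absorbing a constant into $\sigma$, the Mandelbrot--Van Ness representation reads
\begin{equation}\label{eq:mvn}
B_t-B_s=\int_\R\big(k(t-r)-k(s-r)\big)\,dW_r ,
\end{equation}
where $W$ is a two-sided Brownian motion. As in \cite{ANPS}, $X$ is the stationary solution in the sense of Hairer \cite{Hai}, which exists under \hyp{} (see also \cite[Section 2.1]{LS}). We extend it to negative times. Thus $(X_t)_{t\in\R}$ is a continuous stationary solution of \eqref{eq:sde}, adapted to a filtration $(\F_t)_{t\in\R}$ for which the increments of $W$ before $t$ are $\F_t$-measurable and those after $t$ are independent of $\F_t$. We use nothing else about it.

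Our key estimate is the following. It is proved in Section~\ref{s:cov}.

\begin{proposition}\label{prop:cov}
There is $\Lambda>0$, depending only on $\kappa,R,L_b,\sigma,H$, such that the following holds under \hyp{} with $\lambda\le\Lambda$. For every bounded integrable $F:\R^d\to\R$, every $q\in[2,\infty)$ and $p=q/(q-1)$,
\[
|\Cov(F(X_0),F(X_t))|\lesssim
\begin{cases}
\|F\|_1\,\big(\|F\|_\infty\wedge t^{-dH}\|F\|_1\big)&\text{if }0\le t\le2,\\[1mm]
q\,\|F\|_p^2\;t^{-\gamma}&\text{if }t\ge2 .
\end{cases}
\]
\end{proposition}

The threshold $\Lambda$ is given in \eqref{eq:Lambda}. \emph{From now on we assume \hyp{} with $\lambda\le\Lambda$.}

Let $\beta\in[1,\infty)^d$ and $L\in(0,\infty)^d$. We say that $\pi$ belongs to the anisotropic H\"older class $\mathcal H_d(\beta,L)$ if, for each $l$, the derivatives $\partial_l^j\pi$, $0\le j\le\lfloor\beta_l\rfloor$, are bounded by $L_l$, and the last one is $(\beta_l-\lfloor\beta_l\rfloor)$-H\"older in $x_l$ with constant $L_l$. Define $\bar\beta$ by $d/\bar\beta=\sum_l1/\beta_l$.

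Let $K$ be a bounded measurable function supported in $[-1,1]$, with $\int K=1$ and $\int z^jK(z)\,dz=0$ for $1\le j\le M-1$, where $M\ge\max_l\beta_l$ is an integer. For $T\ge1$ and $h\in(0,1]^d$, set
\[
V_h=\prod_{l=1}^dh_l,\qquad \K_h(z)=\frac1{V_h}\prod_{l=1}^dK\Big(\frac{z_l}{h_l}\Big),\qquad
\hat\pi_{h,T}(x)=\frac1T\int_0^T\K_h(x-X_t)\,dt .
\]
All the bounds below are uniform in $x\in\R^d$.

\begin{proposition}\label{prop:var}
We have
\[
\Var(\hat\pi_{h,T}(x))\lesssim T^{-1}V_h^{-1+\frac1{dH}}+T^{-\eta}\log(e/V_h)\lesssim T^{-\eta}V_h^{-1}.
\]
\end{proposition}

For $\theta>0$, let $h(\theta)$ be the bandwidth with coordinates $h_l(\theta)=T^{-\theta\bar\beta/\beta_l}$. The next two statements are Theorems 1 and 2 of \cite{ANPS}, with $\varepsilon=0$ now allowed.

\begin{theorem}\label{th:one}
Assume that $\pi\in\mathcal H_d(\beta,L)$. Then
\[
\E|\hat\pi_{h,T}(x)-\pi(x)|^2\lesssim V_h^{-2}\,T^{-\eta}+\sum_{l=1}^dh_l^{2\beta_l}.
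\]
Moreover, if $\theta=\frac{\eta}{2(\bar\beta+d)}$ and $h=T^{-\varepsilon}h(\theta)$ with $0\le\varepsilon\le\theta$, then
\[
\E|\hat\pi_{h,T}(x)-\pi(x)|^2\lesssim
\begin{cases}
T^{-\frac{\bar\beta}{\bar\beta+d}}&\text{if }H<1/2,\\[1mm]
T^{-\frac{2(1-H)\bar\beta}{\bar\beta+d}}&\text{if }H>1/2.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{th:two}
Assume that $H<\frac12$ and $\pi\in\mathcal H_d(\beta,L)$. Let $0\le\varepsilon<1-H$ and
\[
\alpha_{d,H}=\Big(2d-\frac1H\Big)\vee\frac{4d}{5-2H},\qquad
\theta=\frac1{2\bar\beta+\alpha_{d,H}}\wedge\frac{1-H-\varepsilon}{\bar\beta+d}.
\]
Then
\[
\E|\hat\pi_{h(\theta),T}(x)-\pi(x)|^2\lesssim
\Big(\frac1T\Big)^{\frac{2\bar\beta}{2\bar\beta+\alpha_{d,H}}\wedge\frac{2\bar\beta(1-H-\varepsilon)}{\bar\beta+d}} .
\]
\end{theorem}

A smaller bandwidth makes better use of Proposition~\ref{prop:var}.

\begin{corollary}\label{cor:fast}
Assume that $\pi\in\mathcal H_d(\beta,L)$. Let $d_H=(d-\frac1H)\vee0$ and $\theta=1/(2\bar\beta+d_H)$. Then
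\[
\E|\hat\pi_{h(\theta),T}(x)-\pi(x)|^2\lesssim T^{-\frac{2\bar\beta}{2\bar\beta+d_H}}+T^{-\eta}\log(eT).
\]
\end{corollary}

\begin{remark}
If $H<\frac12$ and $dH\le1$, this is the parametric rate up to a logarithm. If $d\ge3$ and $H\to\frac12$, the first exponent tends to that of \cite{DR} for diffusions. We prove no lower bounds.
\end{remark}

\subsection{Discrete observations}

Let $\Delta\in[1/n,1]$ and $\check\pi_{h,n}(x)=\frac1n\sum_{i=0}^{n-1}\K_h(x-X_{i\Delta})$. Summing the covariance instead of integrating it gives Theorem 3 of \cite{ANPS}.

\begin{theorem}\label{th:three}
Theorem~\ref{th:one} holds with $\check\pi_{h,n}$ in place of $\hat\pi_{h,T}$ and $T=n\Delta$.
\end{theorem}

We do not revisit the concentration inequality or the adaptive procedure of \cite{ANPS}.

\section{Preliminary bounds}\label{s:prelim}

Set $R'=7R+1$, and let $a(x)=\lambda$ if $|x|\le R'$ and $a(x)=-\kappa/2$ otherwise. We will have $\Lambda\le\kappa$, so cutting the segment $[x,y]$ at the sphere of radius $R$ (Lemma~\ref{lem:drift} in the Appendix) gives
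\begin{equation}\label{eq:onesided}
\langle b(x)-b(y),x-y\rangle\le a(x)|x-y|^2,\qquad x,y\in\R^d .
\end{equation}
Until Section~\ref{s:cov}, we use only \eqref{eq:onesided} and the Lipschitz bound on $b$.

For a continuous function $\ell:\R_+\to\R^d$, let $\Phi$ be the pathwise solution of
\begin{equation}\label{eq:frozen}
\Phi_t=\ell(t)+\int_0^tb(\Phi_r)\,dr+\sigma\int_0^tk(t-r)\,dW_r,\qquad t\ge0 .
\end{equation}
Let $\G_t=\sigma(W_r:0\le r\le t)$, and write $\E_t$ and $\PP_t$ for conditioning on $\G_t$. By \eqref{eq:mvn}, the process $(X_{s+t})_{t\ge0}$ solves \eqref{eq:frozen} with an $\F_s$-measurable $\ell$ and a Brownian motion independent of $\F_s$. None of our constants depends on $\ell$. Therefore \emph{each bound for $\Phi$ holds for $X_{s+\cdot}$ conditionally on $\F_s$.}

\subsection{The last Brownian increment}

Let $\delta_0=1/(3L_b+2)$, so that $\delta_0\le\frac12$ and $L_b\delta_0\le\frac13$.

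\begin{lemma}\label{lem:spread}
There is $c_1\in(0,1)$, depending only on $R,L_b,\sigma,H$, such that for $0\le s<t$ and measurable $f\ge0$,
\begin{align}
\E_sf(\Phi_t)&\lesssim\big((t-s)\wedge1\big)^{-dH}\|f\|_1,\label{eq:density}\\
\PP_s(|\Phi_t|>R')&\ge c_1\qquad\text{if }t-s\ge\tfrac12.\label{eq:escape}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta=(t-s)\wedge\delta_0$ and $s'=t-\delta$. By the tower property we may condition on $\G_{s'}$ instead of $\G_s$. Put $\xi=(W_t-W_{s'})/\sqrt\delta$, and define a process $G$ on $[0,t]$ by
\[
\int_0^rk(r-v)\,dW_v=G_r+\delta^{-1/2}k_{H+3/2}(r-s')\,\xi .
\]
The last term is the regression of the left side on $\xi$. So the standard Gaussian vector $\xi$ is independent of $(G,\G_{s'})$. Freeze the latter and write $\Phi_t=\Psi(\xi)$.

Let $\rho$ be the difference of the solutions corresponding to two values $z,z'$ of $\xi$. It vanishes on $[0,s']$, and for $r\in[s',t]$,
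\[
\big|\rho_r-\delta^{-1/2}k_{H+3/2}(r-s')\,\sigma(z-z')\big|\le L_b\delta\sup_{[s',t]}|\rho|\le\tfrac13\sup_{[s',t]}|\rho| .
\]
The subtracted term is largest at $r=t$, where its norm is $\mu=\delta^H|\sigma(z-z')|/\Gamma(H+\frac32)$. Hence $\sup|\rho|\le\frac32\mu$, and then $|\rho_t|\ge\frac12\mu$. In other words,
\begin{equation}\label{eq:expand}
|\Psi(z)-\Psi(z')|\ge c_0\delta^H|z-z'|,\qquad c_0=\big(2\Gamma(H+\tfrac32)|\sigma^{-1}|\big)^{-1}.
\end{equation}

Thus $\Psi^{-1}$ is Lipschitz on the range of $\Psi$, and $\mathrm{Leb}(\Psi^{-1}(A))\le(c_0\delta^H)^{-d}\,\mathrm{Leb}(A)$ for every Borel set $A$. Since $\xi$ has a bounded density, \eqref{eq:density} follows.

If $t-s\ge\frac12$, then $\delta=\delta_0$. By \eqref{eq:expand}, the set $\{z:|\Psi(z)|\le R'\}$ has diameter at most $2R'/(c_0\delta_0^H)$, so it lies in a slab of that width. This gives \eqref{eq:escape} with $c_1=\PP\big(|\xi_1|>R'/(c_0\delta_0^H)\big)$.
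\end{proof}

\subsection{Contraction on average}

We can now fix the threshold:
\begin{equation}\label{eq:Lambda}
\Lambda=\tfrac14c_1(1-e^{-\kappa/2})\le\kappa .
\end{equation}

\begin{lemma}\label{lem:contraction}
For $0\le s\le t$, we have $\E_s\exp\big(\int_s^ta(\Phi_r)\,dr\big)\lesssim e^{-\Lambda(t-s)}$.
\end{lemma}

\begin{proof}
Let $S\in[0,1]$ be the time that $\Phi$ spends in $\{|x|>R'\}$ during $[s,s+1]$. By \eqref{eq:escape}, $\E_sS\ge c_1/2$. By convexity, $e^{-\kappa S/2}\le1-(1-e^{-\kappa/2})S$. Therefore
\[
\E_s\exp\Big(\int_s^{s+1}a(\Phi_r)\,dr\Big)\le e^\lambda\,\E_se^{-\kappa S/2}\le e^\Lambda(1-2\Lambda)\le e^{-\Lambda}.
\]
Iterate over unit intervals, and use $a\le\Lambda$ on the remaining piece.
\end{proof}

\section{The martingale representation}\label{s:mart}

Assume for now that $b\in C^1$ and $F\in C_c^\infty(\R^d)$. Fix $p,q$ as in Proposition~\ref{prop:cov}, and set
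\[
N=\sqrt q\,\|F\|_p,\qquad A_r=\nabla b(\Phi_r).
\]
Then $|A_r|\le L_b$, and $\langle A_ry,y\rangle\le a(\Phi_r)|y|^2$ by \eqref{eq:onesided}. The Malliavin derivative of $\Phi$ with respect to $W$ is the solution of the linearized equation (Lemma~\ref{lem:malliavin} in the Appendix)
\begin{equation}\label{eq:linear}
D_s\Phi_t=k(t-s)\sigma+\int_s^tA_r\,D_s\Phi_r\,dr,\qquad 0\le s<t .
\end{equation}
The Clark--Ocone formula \cite[Proposition 1.3.14]{Nua} states that $Q=\E Q+\int_0^t\langle\E_sD_sQ,dW_s\rangle$ for every $\G_t$-measurable $Q$ in the Sobolev space $\mathbb D^{1,2}$. Hence
\begin{equation}\label{eq:clark}
F(\Phi_t)=\E F(\Phi_t)+\int_0^t\langle m_t(s),dW_s\rangle,\qquad
m_t(s)=\E_s\big[(D_s\Phi_t)^{\top}\nabla F(\Phi_t)\big].
\end{equation}
We want a bound on $m_t(s)$ that does not involve $\nabla F$. The next inequality will be used twice.

\begin{lemma}\label{lem:holder}
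Let $0\le s\le t-1$. Let $u$ be progressively measurable with $\int_s^t|u_r|^2dr\le Z^2$, where $Z\ge0$ is bounded and $\G_s$-measurable. Then
\[
\Big|\E_s\Big[F(\Phi_t)\int_s^t\langle u_r,dW_r\rangle\Big]\Big|\lesssim NZ .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:density}, $(\E_s|F(\Phi_t)|^p)^{1/p}\lesssim\|F\|_p$. By the exponential martingale inequality, the stochastic integral $I$ satisfies $\PP_s(|I|>yZ)\le2e^{-y^2/2}$, so $(\E_s|I|^q)^{1/q}\lesssim\sqrt q\,Z$. Apply H\"older's inequality.
\end{proof}

\begin{proposition}\label{prop:integrand}
For $0\le s\le t-2$, almost surely, $|m_t(s)|\lesssim N(t-s)^{H-3/2}$.
\end{proposition}

\begin{proof}
Fix a unit vector $z$, and put $Y_r=(D_s\Phi_r)z$ and $g_r=k'(r-s)\sigma z$. By \eqref{eq:linear} and Gronwall's lemma, $|Y_{s+1}|\lesssim1$. For $r\ge s+1$,
\begin{equation}\label{eq:ode}
\dot Y_r=A_rY_r+g_r,\qquad |g_r|+|\dot g_r|\lesssim(r-s)^{H-3/2}.
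\end{equation}

\emph{Step 1: decay of $Y$.} The flow of $\dot y=Ay$ from time $v$ to time $r$ has norm at most $\exp\int_v^ra(\Phi)$. Variation of constants and Lemma~\ref{lem:contraction} give, for $r\ge s+1$,
\[
\E_s|Y_r|\lesssim e^{-\Lambda(r-s)}+\int_{s+1}^re^{-\Lambda(r-v)}(v-s)^{H-3/2}\,dv\lesssim(r-s)^{H-3/2},
\]
where we used $r-s\le(v-s)(1+r-v)$. Let $Z=|Y_{t-1}|+(t-s)^{H-3/2}$, which is bounded and $\G_{t-1}$-measurable. The last display, \eqref{eq:ode} and Gronwall's lemma show that
\begin{equation}\label{eq:Z}
\E_sZ\lesssim(t-s)^{H-3/2},\qquad |Y|+|\dot Y|+|g|+|\dot g|\lesssim Z\quad\text{on }[t-1,t].
\end{equation}

\emph{Step 2: the cutoff.} On $[t-1,t]$, let $\chi_r=(r-t+1)^2$ and $\varphi=\dot\chi Y+\chi g$. By \eqref{eq:ode}, $U=\chi Y$ is the unique solution of
\begin{equation}\label{eq:U}
U_r=\int_{t-1}^r(A_vU_v+\varphi_v)\,dv,\qquad r\in[t-1,t].
\end{equation}
We have $\varphi_{t-1}=0$, and $|\dot\varphi|\lesssim Z$ by \eqref{eq:Z}. Extend $\dot\varphi$ by zero outside $[t-1,t]$, and define
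\[
u=\sigma^{-1}\,k_{3/2-H}*\dot\varphi .
\]
This process is adapted, and $|u|\lesssim Z$ on $[t-1,t]$. Moreover $\sigma(k*u)_r=(k_2*\dot\varphi)_r=\int_{t-1}^r\varphi_v\,dv$. By \eqref{eq:linear} and Fubini's theorem, $r\mapsto\int_{t-1}^r(D_v\Phi_r)u_v\,dv$ therefore also solves \eqref{eq:U}. Since $\chi_t=1$, we obtain the pathwise identity
\begin{equation}\label{eq:transfer}
(D_s\Phi_t)z=\int_{t-1}^t(D_v\Phi_t)u_v\,dv .
\end{equation}

\emph{Step 3: integration by parts.} Take the scalar product of \eqref{eq:transfer} with $\nabla F(\Phi_t)$ and apply $\E_s$. Using first that $u$ is adapted, and then \eqref{eq:clark} and It\^o's isometry, we get
\[
\langle m_t(s),z\rangle=\E_s\int_{t-1}^t\langle m_t(v),u_v\rangle\,dv
=\E_s\Big[F(\Phi_t)\int_{t-1}^t\langle u_v,dW_v\rangle\Big].
\]
By Lemma~\ref{lem:holder} on $[t-1,t]$ and \eqref{eq:Z}, this is $\lesssim N\,\E_sZ\lesssim N(t-s)^{H-3/2}$ in absolute value. Let $z$ run through a basis to conclude.
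\end{proof}

\subsection{Proof of Proposition~\ref{prop:cov}}\label{s:cov}

\emph{Short lags.} By \eqref{eq:density}, $\pi$ is bounded, and $|\E[F(X_t)|\F_0]|\lesssim\|F\|_\infty\wedge t^{-dH}\|F\|_1$ for $t\le2$. Since $\E|F(X_0)-\E F(X_0)|\lesssim\|F\|_1$, the first bound follows. No smoothness is used here.

\medskip
\emph{Long lags, with the past frozen.} Let $b\in C^1$, $F\in C_c^\infty$ and $n,t\ge2$. Apply \eqref{eq:clark} to $F(\Phi_{n+t})$, and cut the integral at $n-2$ and at $n$. The part after $n$ is orthogonal to $F(\Phi_n)$, so
\begin{align*}
\Cov(F(\Phi_n),F(\Phi_{n+t}))={}&\E\int_0^{n-2}\langle m_n(s),m_{n+t}(s)\rangle\,ds\\
&+\E\Big[F(\Phi_n)\int_{n-2}^n\langle m_{n+t}(s),dW_s\rangle\Big].
\end{align*}
We use Proposition~\ref{prop:integrand} in both terms and Lemma~\ref{lem:holder} in the second. This gives
\begin{equation}\label{eq:covfrozen}
|\Cov(F(\Phi_n),F(\Phi_{n+t}))|\lesssim N^2\Big(\int_2^\infty r^{H-\frac32}(r+t)^{H-\frac32}\,dr+t^{H-\frac32}\Big)\lesssim N^2t^{-\gamma}.
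\end{equation}
For the last inequality, bound $(r+t)^{H-3/2}$ by $t^{H-3/2}$ if $H<\frac12$, and substitute $r=tr'$ if $H>\frac12$.

If $b$ is only Lipschitz, its mollifications have the same Lipschitz bound and satisfy \eqref{eq:onesided}, by Lemma~\ref{lem:drift}. They converge uniformly to $b$, so the solutions of \eqref{eq:frozen} converge by Gronwall's lemma. Thus \eqref{eq:covfrozen} holds for $b$ too.

\medskip
\emph{Long lags, in the stationary regime.} Conditioning on $\F_{-n}$ and using \eqref{eq:covfrozen}, we find
\[
|\Cov(F(X_0),F(X_t))|\lesssim N^2t^{-\gamma}+\|F\|_\infty\,\E\big|\E[F(X_0)|\F_{-n}]-\E F(X_0)\big| .
\]
We claim that the last term tends to $0$ as $n\to\infty$. Let $X^{(j)}$ solve \eqref{eq:sde} from time $-j$ with $X^{(j)}_{-j}=0$. Differentiating $|X-X^{(j)}|^2$ and using \eqref{eq:onesided}, we get
\[
|X_0-X^{(j)}_0|\le|X_{-j}|\exp\int_{-j}^0a(X_r)\,dr .
\]
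This tends to $0$ in probability, by stationarity and Lemma~\ref{lem:contraction}. So $X_0$ is a function of the increments of $W$ on $(-\infty,0]$. Consequently $F(X_0)$ is an $L^1$ limit, as $j\to\infty$, of functions of the increments on $[-j,0]$. These are independent of $\F_{-n}$ for $n\ge j$, which proves the claim.

The second bound is now proved for $F\in C_c^\infty$. It extends to bounded integrable $F$ by approximation in $L^p\cap L^2$, since $\pi$ is bounded. \qed

\section{Proof of main results}\label{s:proofs}

\subsection{Proof of Proposition~\ref{prop:var}}

Take $F=\K_h(x-\cdot)$ and $q=2+\log(1/V_h)$. Then $\|F\|_1\lesssim1$, $\|F\|_\infty\lesssim V_h^{-1}$ and $\|F\|_p\le\|F\|_1^{1/p}\|F\|_\infty^{1/q}\lesssim1$. By Proposition~\ref{prop:cov},
\[
|\Cov(F(X_0),F(X_t))|\lesssim\omega(t):=\big(V_h^{-1}\wedge t^{-dH}\big)\mathbf 1_{\{t\le2\}}+\log(e/V_h)\,(1+t)^{-\gamma}.
\]
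Cutting at $t=V_h^{1/(dH)}$ shows that the first term has integral $\lesssim V_h^{-1+1/(dH)}+\log(e/V_h)$. Also $\int_0^T(1+t)^{-\gamma}dt\lesssim T^{1-\eta}$. Hence, by stationarity,
\begin{equation}\label{eq:omega}
\Var(\hat\pi_{h,T}(x))\lesssim\frac1T\int_0^T\omega(t)\,dt\lesssim T^{-1}V_h^{-1+\frac1{dH}}+T^{-\eta}\log(e/V_h).
\end{equation}
Each of the last two terms is at most $T^{-\eta}V_h^{-1}$. \qed

\subsection{Proof of Theorems~\ref{th:one} and~\ref{th:three}}

The squared bias is $\lesssim\sum_lh_l^{2\beta_l}$ (Lemma~\ref{lem:bias} in the Appendix). With Proposition~\ref{prop:var}, this gives
\begin{equation}\label{eq:risk}
\E|\hat\pi_{h,T}(x)-\pi(x)|^2\lesssim V_h^{-1}T^{-\eta}+\sum_{l=1}^dh_l^{2\beta_l},
\end{equation}
which implies the first claim of Theorem~\ref{th:one}. For $h=T^{-\varepsilon}h(\theta)$, we have $V_h^{-1}=T^{d(\theta+\varepsilon)}\le T^{2d\theta}$ and $h_l^{2\beta_l}\le T^{-2\bar\beta\theta}$. Since $\eta-2d\theta=2\bar\beta\theta=\eta\bar\beta/(\bar\beta+d)$, the second claim follows.

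The estimator $\check\pi_{h,n}$ has the same bias. Since $\omega$ is nonincreasing and $n\ge T$, \eqref{eq:omega} gives
\[
\Var(\check\pi_{h,n}(x))\lesssim\frac1n\sum_{i=0}^{n-1}\omega(i\Delta)\le\frac{\omega(0)}n+\frac1T\int_0^T\omega(t)\,dt\lesssim V_h^{-1}T^{-\eta}.
\]
So \eqref{eq:risk} holds for $\check\pi_{h,n}$ as well, and Theorem~\ref{th:three} follows. \qed

\subsection{Proof of Theorem~\ref{th:two} and Corollary~\ref{cor:fast}}

For $h=h(\theta)$ we have $V_h=T^{-d\theta}$. Lemma~\ref{lem:bias} and \eqref{eq:omega} yield
\[
\E|\hat\pi_{h(\theta),T}(x)-\pi(x)|^2\lesssim T^{-2\bar\beta\theta}+T^{-1+\theta(d-\frac1H)}+T^{-\eta}\log(eT^{d\theta}).
\]
The choice $\theta=1/(2\bar\beta+d_H)$ gives Corollary~\ref{cor:fast}. In Theorem~\ref{th:two}, we have $\eta=1$, $\alpha_{d,H}>0$ and $\alpha_{d,H}\ge d-\frac1H$. The last two terms are therefore $\lesssim T^{-1+\theta\alpha_{d,H}}$. This is at most $T^{-2\bar\beta\theta}$, because $\theta\le1/(2\bar\beta+\alpha_{d,H})$. \qed

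\appendix
\section{Technical results}

The three facts below are standard; compare \cite[Lemma 5.1]{PR}, \cite[Lemma 3.1]{Fan} and \cite[Proposition 2]{BKPV}, respectively.

\begin{lemma}\label{lem:drift}
Assume \hyp{} with $\lambda\le\kappa$. Then \eqref{eq:onesided} holds for $b$, and for its convolution with any probability density supported in the unit ball.
\end{lemma}

\begin{proof}
The bound $\lambda|x-y|^2$ holds for all $x,y$. We show that the bound $-\frac\kappa2|x-y|^2$ holds when $|x|\ge7R$. Both claims then follow, the second by averaging over translations of length at most $1$.

We may assume that $|y|<R$. Let $z=y+w(x-y)$, $0<w<1$, be the point of the segment with $|z|=R$. Since $|z-y|\le2R$ and $|x-z|\ge6R$, we have $w\le\frac14$. Applying \hyp{} to the pairs $(x,z)$ and $(z,y)$ gives
\[
\langle b(x)-b(y),x-y\rangle\le\big(-\kappa(1-w)+\lambda w\big)|x-y|^2\le-\tfrac\kappa2|x-y|^2 .\qedhere
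\]
\end{proof}

\begin{lemma}\label{lem:malliavin}
If $b$ is $C^1$ and Lipschitz, then $\Phi_t\in\mathbb D^{1,2}$, and the unique locally integrable solution of \eqref{eq:linear} is a version of its derivative.
\end{lemma}

\begin{proof}
Fix $t_0>0$. The Picard iterates $\Phi^j$ of \eqref{eq:frozen}, started from $\Phi^0=0$, converge to $\Phi$ in $L^2(\Omega)$, uniformly on $[0,t_0]$. By the chain rule,
\[
D_s\Phi^{j+1}_t=k(t-s)\sigma+\int_s^t\nabla b(\Phi^j_r)\,D_s\Phi^j_r\,dr .
\]
Since $k\in L^2(0,t_0)$, induction gives $\|D\Phi^j_t\|_{L^2(0,t_0)}\le|\sigma|\,\|k\|_{L^2(0,t_0)}\,e^{L_bt}$ for $t\le t_0$. An $L^2$ limit of a bounded sequence in $\mathbb D^{1,2}$ belongs to $\mathbb D^{1,2}$ \cite[Lemma 1.2.3]{Nua}. So we may differentiate \eqref{eq:frozen}, which gives \eqref{eq:linear}. Uniqueness follows from Gronwall's lemma.
\end{proof}

\begin{lemma}\label{lem:bias}
If $\pi\in\mathcal H_d(\beta,L)$, then $\E\hat\pi_{h,T}=\E\check\pi_{h,n}=\K_h*\pi$ and $\|\K_h*\pi-\pi\|_\infty\lesssim\sum_lh_l^{\beta_l}$.
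\end{lemma}

\begin{proof}
The identities follow from stationarity. Let $P_lf(x)=\int K(z)f(x-h_lze_l)\,dz$, where $(e_l)$ is the canonical basis. Expand $\pi$ in the variable $x_l$ to order $\lceil\beta_l\rceil-1\le M-1$. The nonconstant terms integrate to zero against $K$, and the remainder is $\lesssim h_l^{\beta_l}$. Hence $\|P_l\pi-\pi\|_\infty\lesssim h_l^{\beta_l}$. Finally,
\[
\K_h*\pi-\pi=\sum_{l=1}^dP_1\cdots P_{l-1}(P_l\pi-\pi),
\]
and each $P_l$ has norm at most $\int|K|$ on bounded functions.
\end{proof}

\end{document}
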